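# A short proof of the theorem on multipliers of Dirichlet series and Riesz bases of dilated functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedenmalm, Lindqvist, and Seip showed that the multipliers of the Hilbert space of Dirichlet series with square summable coefficients are the Dirichlet series that continue boundedly to the right half-plane. From this they derived a description of the Riesz bases of the form $\{\varphi(nx)\}_n$ in $L^2(0,1)$. We give a self-contained proof of both results, with the exact constants. The usual appeal to Bohr's theorem on uniform convergence and Carlson's mean value theorem is replaced by one application of Cauchy's theorem to a rectangle.

## 1. Introduction

This note has two aims: to determine the multipliers of a space of Dirichlet series without using the convergence theory of such series, and thereby to obtain an elementary solution of the Riesz basis problem for dilated functions.

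Write $e_n(x)=\sqrt2\sin(n\pi x)$, and regard $\varphi=\sum_n a_ne_n\in L^2(0,1)$ as an odd function of period 2. Beurling [**1**] proposed to study the dilates of $\varphi$ through the series

$$S\varphi(s)=\sum_{n=1}^\infty a_nn^{-s},$$

which belongs to the space $\mathcal H$ of Dirichlet series with square summable coefficients. Hedenmalm, Lindqvist, and Seip [**5**, Theorems 3.1 and 5.2] proved that *the dilates $\varphi(nx)$ form a Riesz basis exactly when $S\varphi$ continues analytically to $\Re s>0$, with modulus lying between two positive constants.* The substance of this result is their multiplier theorem: *a Dirichlet series multiplies $\mathcal H$ into itself exactly when it has a bounded analytic continuation to $\Re s>0$, and the multiplier norm is then the supremum norm.* These are Theorems 4.1 and 3.1 below. The matrices of the multiplication operators had been studied by Toeplitz [**12**]. For the history of the dilation problem, including earlier claims of Kozlov, see Nikolski [**8**].

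The multiplier theorem consists of two inclusions. That multipliers are bounded was shown in [**5**] by function theory on the infinite-dimensional polydisk. McCarthy [**7**] used instead a restriction to finitely many primes and normal families, and Stetler [**11**, Theorem 3.1] shortened this by means of reproducing kernels. Section 3.1 is their argument in condensed form.

Our contribution concerns the opposite inclusion. The proofs in [**5**] and [**7**] go through three stages, and [**11**] quotes the outcome. First, Bohr's theorem [**2**] shows that a boundedly continued series converges uniformly in each half-plane $\Re s>\varepsilon$. Its modern proof requires Perron's formula, an estimate of the partial sums, and summation by parts (see [**6**]). Second, Carlson's theorem [**4**] expresses the norm of $\mathcal H$ as a limit of mean squares. Third, the resulting estimate is extended from finite series to all of $\mathcal H$.

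We need none of these stages. The point is that *a partial sum of the series defining $\|mf\|_{\mathcal H}^2$ is the mean value of an analytic function*, namely $m$ times two finite sums. Unlike a mean square, such a mean value is the same on all vertical lines. We compute it far to the right, where everything converges absolutely, and estimate it near the imaginary axis, where only the size of $m$ matters. The function $m$ is never approximated, and whether its series converges there is irrelevant.

The tools themselves are old. Moving a mean value across a rectangle is the classical way to bound a single coefficient of a bounded Dirichlet series (see [**9**, Chapter 6]). The closest relative of our estimate that we know is the Bessel-type inequality of Saksman and Seip [**10**] (see also [**3**, Proposition 2.4 and Lemma 2.6]), which concerns bounded series already known to converge in $\Re s>0$. We have not consulted [**12**], and claim no priority over it.

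## 2. The space $\mathcal H$ and mean values

**2.1. Notation and preliminaries.** We write $s=\sigma+it$ and $\mathbb C_+=\{s:\sigma>0\}$. The bounded analytic functions on $\mathbb C_+$ form the space $H^\infty(\mathbb C_+)$, with supremum norm $\|\cdot\|_\infty$. As in [**5**], $\mathcal D$ is the class of functions given by a convergent Dirichlet series in *some* right half-plane, and a function is identified with its analytic continuation. A series that converges at $s_0$ has bounded terms there, and so converges absolutely for $\sigma>\Re s_0+1$. Elements of $\mathcal D$ may therefore be multiplied term by term when $\sigma$ is large.

The Hilbert space $\mathcal H$ consists of the series

$$f(s)=\sum_{n=1}^\infty a_nn^{-s}\qquad\text{with}\qquad \|f\|_{\mathcal H}^2=\sum_{n=1}^\infty|a_n|^2<+\infty.\tag{2-1}$$

By the Cauchy–Schwarz inequality, they converge absolutely for $\sigma>\frac12$, and evaluation at any point of that half-plane is continuous on $\mathcal H$.

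A *multiplier* is an analytic function $m$ on $\sigma>\frac12$ such that $m\mathcal H\subset\mathcal H$. The operator $f\mapsto mf$ is then bounded, by the closed graph theorem. We denote its norm by $\|m\|_{\mathcal M}$, and the set of multipliers by $\mathcal M$. Since $1\in\mathcal H$, we have $\mathcal M\subset\mathcal H\subset\mathcal D$.

**2.2. Mean values on vertical lines.** Whenever the limit exists, put

$$\operatorname{Av}_\sigma G=\lim_{T\to+\infty}\frac1{2T}\int_{-T}^TG(\sigma+it)\,dt.$$

In what follows, $r$ runs through a countable set of positive numbers containing 1, and values $r<1$ are allowed. The mean value of $r^{-it}$ is 1 if $r=1$, and 0 otherwise. Hence

$$\operatorname{Av}_\sigma\sum_r\gamma_rr^{-s}=\gamma_1\qquad\text{if}\quad\sum_r|\gamma_r|r^{-\sigma}<+\infty.\tag{2-2}$$

Applied to $n^sf(s)$, this shows that a function $f\in\mathcal D$ determines its coefficients. For *finite* sums, expanding the square gives

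$$\operatorname{Av}_\sigma\Big|\sum_r\gamma_rr^{-s}\Big|^2=\sum_r|\gamma_r|^2r^{-2\sigma}.\tag{2-3}$$

**Lemma 2.1.** *Let $G$ be analytic in $\mathbb C_+$ and bounded in each strip $0<\Re s\le\beta$. Suppose that $G(s)=\sum_r\gamma_rr^{-s}$, with absolute convergence, when $\Re s$ is large. Then $\operatorname{Av}_\sigma G=\gamma_1$ for every $\sigma>0$.*

*Proof.* By (2-2), we can choose $\beta>\sigma$ with $\operatorname{Av}_\beta G=\gamma_1$. Cauchy's theorem for the rectangle with corners $\sigma\pm iT$ and $\beta\pm iT$ gives

$$\Big|\int_{-T}^TG(\sigma+it)\,dt-\int_{-T}^TG(\beta+it)\,dt\Big|\le2(\beta-\sigma)\sup_{0<\Re s\le\beta}|G(s)|.$$

Divide by $2T$ and let $T\to+\infty$. ∎

## 3. The multiplier theorem

**Theorem 3.1** (Hedenmalm–Lindqvist–Seip). *The sets $\mathcal M$ and $\mathcal D\cap H^\infty(\mathbb C_+)$ coincide, and every $m$ in this set satisfies $\|m\|_{\mathcal M}=\|m\|_\infty$.*

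We treat the two inclusions separately. In both, $m(s)=\sum_nb_nn^{-s}$ is in $\mathcal D$ and $f\in\mathcal H$ is given by (2-1), so that for large $\sigma$,

$$m(s)f(s)=\sum_{n=1}^\infty c_nn^{-s},\qquad c_n=\sum_{jl=n}b_ja_l.\tag{3-1}$$

**3.1. Proof that multipliers are bounded, with $\|m\|_\infty\le\|m\|_{\mathcal M}$.** Let $m\in\mathcal M$. Let $E_k$ be the set of positive integers with no prime factor greater than $k$, and for $f\in\mathcal H$ put

$$f^{[k]}(s)=\sum_{n\in E_k}a_nn^{-s}.$$

The sum $\sum_{n\in E_k}n^{-2\sigma}=\prod_{p\le k}(1-p^{-2\sigma})^{-1}$ is finite for every $\sigma>0$. By the Cauchy–Schwarz inequality, the series $f^{[k]}$ therefore converges absolutely and locally uniformly in $\mathbb C_+$. For the same reason, for fixed $s\in\mathbb C_+$, the linear functional $L(f)=f^{[k]}(s)$ is bounded on $\mathcal H$. It is not zero, as $L(1)=1$.

A product $jl$ lies in $E_k$ exactly when both factors do, so (3-1) gives $L(mf)=L(m)L(f)$. Thus

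$$|L(m)|\,|L(f)|\le\|L\|\,\|m\|_{\mathcal M}\|f\|_{\mathcal H}.$$

Taking the supremum over unit vectors $f$ and cancelling $\|L\|$, we obtain

$$|m^{[k]}(s)|\le\|m\|_{\mathcal M},\qquad s\in\mathbb C_+.$$

By Montel's theorem, a subsequence of $\{m^{[k]}\}_k$ converges in $\mathbb C_+$ to an analytic function with the same bound. This function equals $m$ for $\sigma>\frac12$, because the series of $m$ converges absolutely there. Hence $m\in\mathcal D\cap H^\infty(\mathbb C_+)$ and $\|m\|_\infty\le\|m\|_{\mathcal M}$.

**3.2. Proof that bounded series are multipliers, with $\|m\|_{\mathcal M}\le\|m\|_\infty$.** Let $m\in\mathcal D\cap H^\infty(\mathbb C_+)$ and $f\in\mathcal H$. Fix $N$, and form the finite sums

$$P(s)=\sum_{n\le N}a_nn^{-s},\qquad Q(s)=\sum_{n\le N}\bar c_n\,n^{s}.$$

Note the sign of the exponent in $Q$. The function $G=mPQ$ satisfies the hypotheses of Lemma 2.1, with $r$ running through the positive rationals. Since $jl=n\le N$ forces $l\le N$, its constant term is

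$$\gamma_1=\sum_{n\le N}\bar c_n\sum_{jl=n}b_ja_l=\sum_{n\le N}|c_n|^2.$$

The lemma, the Cauchy–Schwarz inequality, and (2-3) now give, for every $\sigma>0$,

$$\sum_{n\le N}|c_n|^2=\operatorname{Av}_\sigma(mPQ)\le\|m\|_\infty\Big(\sum_{n\le N}|a_n|^2n^{-2\sigma}\Big)^{1/2}\Big(\sum_{n\le N}|c_n|^2n^{2\sigma}\Big)^{1/2}.$$

Letting $\sigma\to0$ in these finite sums, we get

$$\sum_{n\le N}|c_n|^2\le\|m\|_\infty^2\sum_{n\le N}|a_n|^2.\tag{3-2}$$

As $N$ is arbitrary, $\sum_nc_nn^{-s}$ is an element of $\mathcal H$ of norm at most $\|m\|_\infty\|f\|_{\mathcal H}$. It agrees with $mf$ for large $\sigma$, and hence for all $\sigma>\frac12$ by the identity theorem. Theorem 3.1 is proved. ∎

## 4. Riesz bases of dilated functions in $L^2(0,1)$

**4.1. Dilation as multiplication.** Let $\varphi=\sum_na_ne_n\in L^2(0,1)$ and $\varphi_k(x)=\varphi(kx)$. The map $S$ is unitary from $L^2(0,1)$ onto $\mathcal H$. Since $|\varphi|^2$ is even and has period 2, it has the same integral over each interval $(j,j+1)$ with $j$ an integer. So $\varphi\mapsto\varphi_k$ is an isometry of $L^2(0,1)$. It sends $e_n$ to $e_{kn}$, and therefore

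$$S\varphi_k(s)=k^{-s}S\varphi(s).\tag{4-1}$$

**4.2. The Riesz basis criterion.** A *Riesz basis* is the image of an orthonormal basis under a bounded invertible operator.

**Theorem 4.1** (Hedenmalm–Lindqvist–Seip). *For $\varphi\in L^2(0,1)$, these three conditions are equivalent:*

(a) *$\{\varphi_n\}_n$ is a Riesz basis in $L^2(0,1)$.*

(b) *$S\varphi$ and $1/S\varphi$ are multipliers.*

(c) *$S\varphi$ continues analytically to $\mathbb C_+$, with $A=\inf_{\mathbb C_+}|S\varphi|>0$ and $B=\sup_{\mathbb C_+}|S\varphi|<+\infty$.*

*In that case, $A$ and $B$ are the best constants such that, for all finite sequences $\{c_n\}_n$,*

$$A\Big(\sum_n|c_n|^2\Big)^{1/2}\le\Big\|\sum_nc_n\varphi_n\Big\|_{L^2}\le B\Big(\sum_n|c_n|^2\Big)^{1/2}.\tag{4-2}$$

*Proof.* Put $F=S\varphi$. By (4-1), condition (a) says that some bounded invertible operator $U$ on $\mathcal H$ sends $n^{-s}$ to $n^{-s}F$ for every $n$. If (b) holds, multiplication by $F$ is such an operator. Conversely, any such $U$ satisfies $Uf=Ff$ for finite series $f$, and then for all $f\in\mathcal H$ by the continuity of point evaluations. Thus $F\in\mathcal M$ and $F\cdot U^{-1}f=f$. The choice $f=1$ shows that $F$ has no zeros for $\sigma>\frac12$, and it follows that $f/F=U^{-1}f\in\mathcal H$ for every $f\in\mathcal H$. So (a) and (b) are equivalent.

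If (b) holds, then $F$ and $1/F$ continue boundedly to $\mathbb C_+$ by Theorem 3.1. The product of the continuations is still 1, which gives (c).

If (c) holds, then $F$ and $1/F$ are in $H^\infty(\mathbb C_+)$, and (b) follows from Theorem 3.1 once we know that $1/F\in\mathcal D$. Here we use the familiar geometric series argument (compare [**6**, Theorem 1.4]). As $\sigma\to+\infty$, we have $\sum_{n\ge2}|a_n|n^{-\sigma}\to0$. Hence $F(\sigma)\to a_1$, and $|a_1|\ge A>0$. For $\sigma$ so large that $\sum_{n\ge2}|a_n|n^{-\sigma}<|a_1|$, the expansion

$$\frac1{F(s)}=\frac1{a_1}\sum_{j=0}^\infty\Big(-\sum_{n\ge2}\frac{a_n}{a_1}n^{-s}\Big)^j$$

remains absolutely convergent when the powers are multiplied out. It can thus be rearranged into a Dirichlet series.

Finally, finite series are dense in $\mathcal H$, so the best constants in (4-2) are $\|U^{-1}\|^{-1}=\|1/F\|_{\mathcal M}^{-1}$ and $\|U\|=\|F\|_{\mathcal M}$. By Theorem 3.1, these equal $A$ and $B$. ∎

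## 5. Remarks on the role of convergence

The proofs are complete, and nothing in this section is used in them.

Some authors state the two theorems for series that converge throughout $\mathbb C_+$. By Bohr's theorem, this describes the same class of functions. For a reader who prefers that formulation, we recall the classical argument. Let $m(s)=\sum_nb_nn^{-s}$ be in $\mathcal D\cap H^\infty(\mathbb C_+)$. Perron's formula $\frac1{2\pi i}\int_{\Re s=\beta}x^ss^{-2}\,ds=\max(\log x,0)$, valid for $x,\beta>0$, gives for large $\beta$

$$\log\Big(1+\frac1N\Big)\sum_{n\le N}b_n=\frac1{2\pi i}\int_{\Re s=\beta}m(s)\,\frac{(N+1)^s-N^s}{s^2}\,ds.\tag{5-1}$$

Since $m$ is bounded, the line may be moved to $\Re s=\varepsilon$, for any $\varepsilon\in(0,1)$. On that line, $|(N+1)^s-N^s|\le(N+1)^\varepsilon\min(2,|s|/N)$, so the integral is $O(N^{\varepsilon-1}\log N)$. Hence $\sum_{n\le N}b_n=O(N^\varepsilon\log N)$, and summation by parts shows that the series converges for $\sigma>\varepsilon$.

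This argument divides by the gap $\log(N+1)-\log N$ in (5-1), and so depends on the spacing of the integers. Section 3.2 makes no use of spacing. The proof of (3-2) stands unchanged if the positive integers are replaced by any sequence $1=\lambda_1<\lambda_2<\cdots\to+\infty$ that is closed under multiplication, however small its gaps, provided the series of $m$ converges absolutely somewhere and continues boundedly to $\mathbb C_+$.
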